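\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\field}{\mathbf{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
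\newcommand{\ce}[1]{\lceil #1\rceil}

\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\vpdim}{vpdim}
\DeclareMathOperator{\vdepth}{vdepth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\title{An Auslander--Buchsbaum Theorem for Virtual Resolutions on Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We prove that on a smooth complete toric variety a shortest virtual resolution can always be taken to be a free resolution. This gives a virtual Auslander--Buchsbaum formula. In the projective case we use cellular resolutions to bound the length by the dimension minus a depth that is read off from sheaf cohomology. In particular, every Cohen--Macaulay curve in a smooth projective toric variety is virtually Cohen--Macaulay.
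\end{abstract}
\maketitle

\section{Introduction}

Two classical theorems control the length of a free resolution over a polynomial ring. Hilbert's syzygy theorem gives one bound for all modules, and the Auslander--Buchsbaum formula says that a given module falls short of this bound by exactly its depth. On projective space depth is measured by sheaf cohomology. This is why the structure sheaf of a smooth curve comes from a Cohen--Macaulay module, and why a vector bundle without intermediate cohomology splits.

Over the Cox ring $S$ of a toric variety of higher Picard rank, minimal free resolutions are usually much longer than the geometry requires. Berkesch, Erman, and Smith proposed the following replacement.

\begin{definition*}[{\cite[Definition~1.1]{BES}}]
  Let $X$ be a smooth toric variety. A complex $P_0\leftarrow P_1\leftarrow\cdots$ of graded free $S$-modules is a \emph{virtual resolution} of a coherent sheaf $\cF$, or of any module with sheaf $\cF$, if its sheafification is a resolution of $\cF$.
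\end{definition*}

We write $\vpdim\cF$ for the least length of a virtual resolution. Following \cite{BKLY}, a nonzero sheaf is \emph{virtually Cohen--Macaulay} if $\vpdim\cF=\codim\cF$, and a subscheme is so if its structure sheaf is.

The analog of Hilbert's theorem is well established. It was proved for products of projective spaces in \cite{EES,BES}. Yang proved it for monomial ideals, using cellular resolutions.

\begin{theorem*}[{\cite[Theorem~1.2]{Yang}}]
  On a complete simplicial toric variety of dimension $n$ with irrelevant ideal $B$, every relevant $B$-saturated monomial ideal has the form $J:B^\infty$ for a monomial ideal $J$ with $\pdim S/J\leq n$.
\end{theorem*}

Hanlon, Hicks, and Lazarev then treated arbitrary sheaves; see also \cite{BE,FH,FS}.

\begin{theorem*}[{\cite[Corollary~C]{HHL}}]
  On a smooth projective toric variety of dimension $n$, every coherent sheaf satisfies $\vpdim\cF\leq n$.
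\end{theorem*}

Much less is known about the value of $\vpdim\cF$ for an individual sheaf, a problem emphasized in \cite{BKLY}. We address it in the following form.

\begin{question}
  \label{q:main}
  Is $\vpdim\cF$ determined by a depth? Which geometric conditions force it to be smaller than $n$?
\end{question}

The apparent obstacle to the first part is that a virtual resolution may have higher homology supported on the irrelevant locus. This does happen for the resolutions of \cite{HHL}, as Cranton Heller showed \cite[Example~6.7]{CH}. Brown and Erman ask in the last remark of \cite{BE} whether the bound $n$ can nevertheless be attained by the free resolution of some module. Stucky and Yang \cite{SY} remove the homology from certain simplicial virtual resolutions of monomial ideals. Our first theorem says that the homology can always be removed, at no cost in length. Define
\[\vdepth\cF=\max\left\{\depth M \mid M\text{ is a finitely generated graded $S$-module, }\widetilde{M}\cong\cF\right\}.\]

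\begin{theorem}
  \label{thm:AB}
  Let $\cF$ be a nonzero coherent sheaf on a smooth complete toric variety. If $\cF$ has a virtual resolution of length $\ell$, then $\cF\cong\widetilde{M}$ for a finitely generated graded module $M$ with $\pdim M\leq\ell$. Consequently
  \[\vpdim\cF+\vdepth\cF=\dim S.\]
\end{theorem}

Together with the theorem of Hanlon, Hicks, and Lazarev, this answers the question of Brown and Erman for smooth projective toric varieties.

Our second theorem bounds these invariants using only the cohomology of $\cF$. For an ample class $v$, consider the \emph{strip}
\[\Theta_v=\Big\{\theta\in\Pic X \ \Big|\ \theta+\sum_i z_i\deg x_i\in\bbR v\ \text{ for some real numbers } 0\leq z_i<1\Big\},\]
where the $x_i$ are the variables of $S$. It is a finite union of cosets of $\bbZ v$.

\begin{theorem}
  \label{thm:depth}
  Let $X$ be a smooth projective toric variety of dimension $n$, let $\cF$ be a nonzero coherent sheaf with no associated closed point, and let $\delta\geq 1$. Suppose that for some ample class $v$ and some $d\in\Pic X$,
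  \[H^i(X,\cF(d+\theta))=0\qquad\text{for all } 0<i<\delta \text{ and all } \theta\in\Theta_v.\]
  Then $\cF\cong\widetilde{M}$ for a finitely generated graded module $M$ with $\pdim M\leq n-\delta$. In particular $\vpdim\cF\leq n-\delta$.
\end{theorem}

On $\bbP^n$ we have $\Theta_v=\bbZ$, and the largest admissible $\delta$ gives the exact value of $\vpdim\cF$. For $\delta=n$ the theorem is a splitting criterion of Horrocks type on every smooth projective toric variety. For $\delta=1$ the vanishing hypothesis is empty, and we get the following.

\begin{cor}
  \label{cor:main}
  Let $X$ be a smooth projective toric variety of dimension $n$.
  \begin{enumerate}
  \item A nonzero coherent sheaf has $\vpdim\cF=n$ if it has an associated closed point, and $\vpdim\cF\leq n-1$ otherwise.
  \item Every sheaf of pure dimension one is virtually Cohen--Macaulay. In particular, so is every Cohen--Macaulay curve in $X$.
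  \item If $n=2$, then every nonempty zero-dimensional subscheme of $X$ is defined by a Cohen--Macaulay ideal of codimension two, generated by the maximal minors of an $(m+1)\times m$ matrix.
  \end{enumerate}
\end{cor}

Berkesch, Klein, Loper, and Yang proved (2) for Stanley--Reisner curves in products of projective spaces, and asked whether it extends to other toric varieties \cite{BKLY}. Part (3) was proved in \cite{BES} for $\bbP^1\times\bbP^1$, and for general points on other toric surfaces.

The resolutions of \cite{HHL} are supported on a real torus of dimension $n$. To prove Theorem~\ref{thm:depth} we use instead a cell complex on the product of this torus with a line in the direction $v$. The resulting complex is one step too long and has infinite rank. In exchange, translation along the line lets the section ring of $v$ act on its reduction modulo the variables, and depth over that ring forces the last $\delta+1$ terms to cancel. To prove Theorem~\ref{thm:AB} we embed the top homology of a virtual resolution in an irrelevant module of small projective dimension and take a mapping cone.

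Some things remain open. Theorem~\ref{thm:AB} is an equality, but we have no algorithm for the maximum that defines $\vdepth\cF$, and the inequality in Theorem~\ref{thm:depth} can be strict (Example~\ref{ex:abelian}). Our modules also need not be cyclic, so we extend Yang's statement about ideals to non-monomial ideals only on surfaces (Corollary~\ref{cor:ideal}).

\section{Acknowledgments}

Several ideas used here are borrowed. Cellular resolutions that are periodic under a lattice go back to \cite{BS,BPS}, and the cells with floor and ceiling labels are those of \cite{HHL}, following Bondal. The convexity argument in Lemma~\ref{lem:free} is the one Cranton Heller uses for her ceiling truncations \cite{CH}. The passage to dimension $n+1$ was suggested by the resolutions of conic modules due to Faber, Muller, and Smith \cite{FMS}, applied to the affine cone over $X$. Lemma~\ref{lem:length} rests on the acyclicity lemma of Peskine and Szpiro \cite{PS}, and Lemma~\ref{lem:embed} is a graded approximation in the style of Auslander and Bridger \cite{AB}. The top homology of a virtual resolution is examined in \cite[Proposition~2.5]{BES}, and a different mapping cone is used to shorten virtual resolutions in \cite{BKLY}.

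\section{Notations and Conventions}

We work over an algebraically closed field $\field$ of any characteristic, and refer to \cite{CLS} for toric varieties. Throughout, $X$ is a smooth complete toric variety of dimension $n\geq 1$ with Cox ring $S=\field[x_1,\ldots,x_N]$ and homogeneous maximal ideal $\fm$. The grading is given by a surjection $\deg\colon\bbZ^N\to\Pic X\cong\bbZ^{N-n}$, which we extend linearly to $\bbR^N$. Inequalities, floors and ceilings of vectors are taken coordinatewise. Modules are graded and maps have degree zero. Virtual resolutions have finitely generated terms.

Since $X$ is complete, the grading is positive. So minimal free resolutions exist, and $\pdim M+\depth M=N$ for a finitely generated $M\neq 0$, where depth is taken at $\fm$.

For a cone $\sigma$, regarded as a set of rays, put $x_{\widehat{\sigma}}=\prod_{i\notin\sigma}x_i$. These monomials generate the irrelevant ideal $B$. Each minimal prime of $B$ is generated by a set of at least two variables. A finitely generated module is \emph{irrelevant} if it is killed by a power of $B$, or equivalently if its sheaf is zero. If $\sigma$ is a maximal cone, the classes $\deg x_i$ with $i\notin\sigma$ form a basis of $\Pic X$, and an ample class has strictly positive coordinates in this basis.

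Put $\Gamma_*\cF=\bigoplus_{w\in\Pic X}H^0(X,\cF(w))$. Then $\Gamma_*\cO_X=S$, the natural map $M\to\Gamma_*\widetilde{M}$ has kernel $H^0_B(M)$, and every coherent sheaf $\cF$ is the sheaf of a finitely generated submodule of $\Gamma_*\cF$.

Finally, taking stalks of a virtual resolution shows that $\vpdim\cF$ is at least the codimension of every associated point of $\cF$.

\section{Cellular Resolutions on a Cylinder}
\label{sec:cellular}

In this section and the next, $X$ is projective and $v$ is a fixed ample class. Let
\[V=\{u\in\bbR^N\mid \deg u\in\bbR v\},\quad L=\{u\in\bbZ^N\mid\deg u\in\bbZ v\},\quad L_0=\{u\in\bbZ^N\mid\deg u=0\}.\]
The vector space $V$ has dimension $n+1$, and $L$ is a lattice of full rank in it. Choosing $u_0\in\bbZ^N$ of degree $v$ gives $L=L_0\oplus\bbZ u_0$. The quotient $V/L_0$ is the product of an $n$-dimensional torus and a line.

\begin{definition}
  Let $\Delta$ be the polyhedral complex on $V$ cut out by the hyperplanes $u_i=c$, for $1\leq i\leq N$ and $c\in\bbZ$. The functions $\fl{u}$ and $\ce{u}$ are constant on each relatively open cell $G$, and we denote their values by $\fl{G}$ and $\ce{G}$.
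\end{definition}

The cells are bounded, and if $F$ is a face of $G$ then
\[\fl{G}\leq\fl{F}\leq\ce{F}\leq\ce{G}.\]
The lattice $L$ acts freely on the cells with finitely many orbits. We orient the cells $L$-invariantly, with vertices oriented positively, and write $\varepsilon(F,G)\in\{0,\pm1\}$ for the incidence numbers. Let $\Delta_j$ be the set of $j$-dimensional cells. Writing $u=\fl{u}+z$ with $0\leq z_i<1$ shows that
\begin{equation}
  \label{eq:strip}
  \Theta_v=\{\deg\fl{G}\mid G\in\Delta\}.
\end{equation}
In particular $\Theta_v$ is a finite union of cosets of $\bbZ v$.

\begin{example}
  For $X=\bbP^a\times\bbP^b$ and $v=(1,1)$, the strip consists of the classes $(p,q)$ with $-a\leq p-q\leq b$.
\end{example}

\begin{definition}
  For a graded $S$-module $M$, let
  \[C_j(M)=\bigoplus_{G\in\Delta_j/L_0}S(-\deg\ce{G})\otimes_\field M_{\deg\fl{G}}.\]
  We write $f[G]m$ for the element $f\otimes m$ of the summand indexed by $G$, so that $f[G+u]m=f[G]m$ for $u\in L_0$. Its degree is $\deg f+\deg\ce{G}$. Define
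  \[\partial\big(f[G]m\big)=\sum_{F\in\Delta_{j-1}}\varepsilon(F,G)\,\big(fx^{\ce{G}-\ce{F}}\big)[F]\big(x^{\fl{F}-\fl{G}}m\big),\]
  and define $\eta\colon C_0(M)\to M$ by $\eta(f[F]m)=fx^{\ce{F}-\fl{F}}m$.
\end{definition}

These formulas are invariant under $L_0$. The monomials along a chain of faces multiply to monomials that depend only on the two ends of the chain, so $\partial^2=0$ and $\eta\partial=0$. Thus $C(M)$ is a complex of graded free modules, usually of infinite rank, in homological degrees $0,\ldots,n+1$. The functor $C$ is exact, and $\eta$ is natural in $M$.

\begin{lemma}
  \label{lem:free}
  Let $K$ be a finitely generated graded free module. Then $H_j(C(K))=0$ for $j>0$, and $\eta$ maps $H_0(C(K))$ isomorphically onto a submodule $K'\subset K$ with $K/K'$ irrelevant.
\end{lemma}
\begin{proof}
  We may assume $K=S(e)$. Then $C(K)$ is spanned over $\field$ by the elements $x^p[G]x^q$ with $p,q\in\bbN^N$ and $\deg q=e+\deg\fl{G}$. Put
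  \[a=\ce{G}+p,\qquad b=\fl{G}-q,\]
  so that $\deg b=-e$. Fix $b_0\in\bbZ^N$ of degree $-e$. There is a unique translate of $G$ by $L_0$ for which $b=b_0$. Hence $C(K)$ has a basis indexed by the pairs $(G,a)$ with $G\in\Delta$, $a\in\bbZ^N$, $b_0\leq\fl{G}$ and $\ce{G}\leq a$.

  The differential changes neither $a$ nor $b$. For fixed $a$, the cells that occur are exactly those contained in
  \[\Pi_a=\{u\in V\mid b_0\leq u\leq a\}.\]
  So $C(K)$ is the direct sum over $a$ of the cellular chain complexes of the sets $\Pi_a$. Each $\Pi_a$ is empty or a convex polytope. Therefore the higher homology vanishes, and $H_0$ has one basis element for each $a$ with $\Pi_a\neq\emptyset$. The map $\eta$ sends this element to $x^{a-b_0}$, so it is injective on $H_0$.

  Now let $\sigma$ be a maximal cone. For $t\gg0$ the class $e+tv$ has nonnegative coordinates in the basis $\{\deg x_i\}_{i\notin\sigma}$. So there is a $z\in\bbN^N$ of degree $e+tv$ with $z_i=0$ for $i\in\sigma$. The vector $a=b_0+z$ has degree $tv$, and hence lies in $\Pi_a$. Thus $x^z\in K'$, and a power of $x_{\widehat{\sigma}}$ kills $K/K'$.
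\end{proof}

The lemma lets us replace $C(M)$ by a complex of finite rank.

\begin{prop}
  \label{prop:model}
  Every finitely generated graded module $M$ has a virtual resolution $P$ with
  \[P_j\otimes_S\field\cong H_j\big(C(M)\otimes_S\field\big)\qquad\text{for all } j.\]
  In particular, the homology of $C(M)\otimes_S\field$ is finite dimensional.
\end{prop}
\begin{proof}
  Let $K_\bullet$ be the minimal free resolution of $M$. Since $C$ is exact, the total complex of $C(K_\bullet)$ is quasi-isomorphic to $C(M)$. By Lemma~\ref{lem:free} and the naturality of $\eta$, it is also quasi-isomorphic to a subcomplex $K'_\bullet\subset K_\bullet$ with every $K_i/K'_i$ irrelevant. So each $H_j(C(M))\cong H_j(K'_\bullet)$ is finitely generated. Its sheaf is $\widetilde{M}$ for $j=0$ and is zero for $j>0$.

  It follows that $C(M)$ has a minimal free resolution: a quasi-isomorphism $P\to C(M)$, where $P$ is a complex of finitely generated graded free modules in nonnegative degrees with $\partial P\subset\fm P$. This $P$ is a virtual resolution of $M$. A quasi-isomorphism between bounded below complexes of free modules is a homotopy equivalence, so it remains one after tensoring with $\field$. The differential of $P\otimes_S\field$ is zero, which gives the formula.
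\end{proof}

\section{Short Virtual Resolutions via Depth}
\label{sec:depth}

So far the length of $P$ is only bounded by $n+1$. To improve this we use the translations of the cylinder. Let
\[R=\bigoplus_{t\geq0}S_{tv},\qquad M^{(w)}=\bigoplus_{t\in\bbZ}M_{w+tv}\quad\text{for } w\in\Pic X,\]
so that each $M^{(w)}$ is an $R$-module. For each maximal cone $\sigma$ there is a monomial $m_\sigma\in S_v$ that involves exactly the variables $x_i$ with $i\notin\sigma$. Let $\fa\subset R$ be the ideal generated by these monomials.

\begin{lemma}
  \label{lem:length}
  Let $M$ be finitely generated and let $\delta\geq0$. If $H^i_\fa(M^{(\theta)})=0$ for all $i\leq\delta$ and all $\theta\in\Theta_v$, then the virtual resolution $P$ of Proposition~\ref{prop:model} has length at most $n-\delta$.
\end{lemma}
\begin{proof}
  Put $\overline{C}=C(M)\otimes_S\field$. Its terms are $\overline{C}_j=\bigoplus_{G\in\Delta_j/L_0}M_{\deg\fl{G}}$, and its differential is
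  \[[G]m\longmapsto\sum_{\ce{F}=\ce{G}}\varepsilon(F,G)\,[F]\big(x^{\fl{F}-\fl{G}}m\big).\]
  Let $g\in S_{tv}$ act by
  \[g\cdot[G]m=[G+tu_0](gm).\]
  This makes sense because $\deg\fl{G+tu_0}=\deg\fl{G}+tv$. It commutes with the differential because the cells and their orientations are $L$-invariant. So $\overline{C}$ is a complex of $R$-modules. Grouping the summands into $L$-orbits gives
  \[\overline{C}_j\cong\bigoplus_{G\in\Delta_j/L}M^{(\deg\fl{G})}.\]
  By \eqref{eq:strip} and the hypothesis, $H^i_\fa(\overline{C}_j)=0$ for all $i\leq\delta$ and all $j$.

  The homology of $\overline{C}$ is a finite dimensional $\Pic X$-graded vector space, and $m_\sigma$ raises degrees by $v$. So every $m_\sigma$ acts nilpotently on it. Now tensor $\overline{C}$ with the extended \v{C}ech complex on the $m_\sigma$. By the nilpotence, the total complex has the same homology as $\overline{C}$. The other spectral sequence of the double complex then filters $H_j(\overline{C})$ by subquotients of the modules
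  \[H^i_\fa(\overline{C}_{j+i}),\qquad i\geq0.\]
  Suppose $j>n-\delta$. If $i\leq\delta$, this module vanishes by the previous paragraph. If $i>\delta$, it vanishes because $j+i\geq n+2$. Thus $H_j(\overline{C})=0$, and so $P_j=0$.
\end{proof}

The hypothesis involves only the degrees that lie in the strip. Although $\Gamma_*\cF$ need not be finitely generated, its part in these degrees is, provided that $\cF$ has no associated closed point.

\begin{lemma}
  \label{lem:module}
  Suppose that $\cF$ has no associated closed point. Then there is a finitely generated submodule $M\subset\Gamma_*\cF$ with $\widetilde{M}=\cF$ such that, for all $\theta\in\Theta_v$,
  \[H^i_\fa(M^{(\theta)})\cong
  \begin{cases}
    0 & i=0,1,\\
    \bigoplus_{t\in\bbZ}H^{i-1}(X,\cF(\theta+tv)) & i\geq2.
  \end{cases}\]
\end{lemma}
\begin{proof}
  Since $X$ is smooth, $v$ is very ample. Use it to embed $X$ in $\bbP^r$, and regard $\cF(w)$ as a sheaf there. It has positive depth at every closed point, so $\mathcal{E}xt^r(\cF(w),\omega_{\bbP^r})=0$. By Serre duality and Serre vanishing, $H^0(X,\cF(w+tv))=0$ for $t\ll0$. It follows that $(\Gamma_*\cF)^{(w)}$ is a finitely generated $R$-module for every $w$.

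  The strip is a finite union of cosets of $\bbZ v$. Take finitely many $R$-module generators for each coset, together with generators of a finitely generated submodule of $\Gamma_*\cF$ whose sheaf is $\cF$. Let $M$ be the $S$-module that they generate. Then $\widetilde{M}=\cF$, and $M_\theta=H^0(X,\cF(\theta))$ for all $\theta\in\Theta_v$.

  Inverting $m_\sigma$ is the same as inverting $x_{\widehat{\sigma}}$. So the \v{C}ech complex of $M^{(\theta)}$ on the $m_\sigma$ is the direct sum over $t$ of the \v{C}ech complexes of $\cF(\theta+tv)$ for the standard affine cover of $X$. This gives the formula for $i\geq2$, and the exact sequence
  \begin{equation}
    \label{eq:four-term}
    0\to H^0_\fa(M^{(\theta)})\to M^{(\theta)}\to\bigoplus_{t\in\bbZ}H^0(X,\cF(\theta+tv))\to H^1_\fa(M^{(\theta)})\to0.
  \end{equation}
  The middle map is an isomorphism by the choice of $M$.
\end{proof}

\begin{prop}
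  \label{prop:virtual}
  Under the hypotheses of Theorem~\ref{thm:depth}, $\vpdim\cF\leq n-\delta$.
\end{prop}
\begin{proof}
  Twisting does not change $\vpdim\cF$, so we may assume $d=0$. The module of Lemma~\ref{lem:module} then satisfies the hypothesis of Lemma~\ref{lem:length}.
\end{proof}

\begin{remark}
  \label{rem:HHL}
  For an arbitrary coherent sheaf $\cF$, take any finitely generated $M\subset\Gamma_*\cF$ with $\widetilde{M}=\cF$. The sequence \eqref{eq:four-term} is still exact, and its middle map is injective. So Lemma~\ref{lem:length} applies with $\delta=0$, and recovers the bound $\vpdim\cF\leq n$ of \cite{HHL}.
\end{remark}

\section{A Free Resolution of the Same Length}
\label{sec:acyclic}

The complexes of Section~\ref{sec:depth} may have irrelevant homology. We now remove the homology from an arbitrary virtual resolution, and $X$ is again only assumed to be complete. The starting point is that the top homology of a short complex cannot have associated primes of large height.

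\begin{lemma}
  \label{lem:top}
  Let $P$ be a complex of finitely generated free modules over a polynomial ring. Suppose that $j\leq\ell$, that $P_i=0$ for $i>\ell$, and that $H_i(P)=0$ for $i>j$. Then $A=\coker(P_{j+1}\to P_j)$ contains $H_j(P)$ and has projective dimension at most $\ell-j$. Every associated prime of $A$ has height at most $\ell-j$.
\end{lemma}
\begin{proof}
  The complex $P_\ell\to\cdots\to P_j$ is a free resolution of $A$. If $\fq$ is an associated prime of $A$, then $A_\fq$ has depth zero, so $\height\fq=\pdim A_\fq\leq\ell-j$ by the Auslander--Buchsbaum formula.
\end{proof}

Conversely, a bound on the heights of the associated primes allows us to embed a module in one with a short resolution. With a $\bbZ$-grading one could do this by choosing regular sequences in those primes. Homogeneous prime avoidance fails for finer gradings, so we argue by duality.

\begin{lemma}
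  \label{lem:embed}
  Let $T\subset S$ be the polynomial ring on a subset of the variables, and let $e\geq0$. Let $D$ be a finitely generated graded $T$-module whose associated primes all have height at most $e$. Then $D$ embeds in a finitely generated graded $T$-module $Q$ with $\pdim_TQ\leq e$.
\end{lemma}
\begin{proof}
  Let $K_\bullet$ be the minimal free resolution of $D$, and let $K^\bullet=\Hom_T(K_\bullet,T)$. Choose a graded free resolution $Y^\bullet$ of the truncated complex
  \[K^0\to\cdots\to K^{e-1}\to\ker(K^e\to K^{e+1}),\]
  with finitely generated terms and with $Y^i=0$ for $i>e$. The resulting map $Y^\bullet\to K^\bullet$ is an isomorphism on $H^i$ for $i\leq e$. Dualizing gives a map of chain complexes
  \[K_\bullet\longrightarrow W_\bullet=\Hom_T(Y^\bullet,T).\]
  Here $W_i=0$ for $i>e$, but $W_\bullet$ may have terms in negative degrees.

  Let $\fp$ be a prime of height at most $e$. For $i>e$ we have $H^i(K^\bullet)_\fp=\Ext^i_T(D,T)_\fp=0$. So $Y^\bullet_\fp\to K^\bullet_\fp$ is a quasi-isomorphism between bounded above complexes of free modules, and hence a homotopy equivalence. Its dual $(K_\bullet)_\fp\to(W_\bullet)_\fp$ is then a homotopy equivalence as well.

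  We claim that $H_j(W_\bullet)=0$ for $j>0$. If not, take the largest $j$ with $H_j(W_\bullet)\neq0$. By Lemma~\ref{lem:top} this module has an associated prime $\fp$ of height at most $e-j$. But $H_j(W_\bullet)_\fp\cong H_j(K_\bullet)_\fp=0$, a contradiction.

  So $W_e\to\cdots\to W_0$ is a free resolution of $Q=\coker(W_1\to W_0)$. The map
  \[D=H_0(K_\bullet)\longrightarrow H_0(W_\bullet)\subset Q\]
  is injective after localizing at any associated prime of $D$, and is therefore injective.
\end{proof}

For our purposes the larger module must also be irrelevant. We can arrange this because the components of $V(B)$ are linear spaces.

\begin{lemma}
  \label{lem:irrelevant}
  Let $A$ be a finitely generated graded $S$-module whose associated primes all have height at most $h$. Then there is an irrelevant module $Q$ with $\pdim Q\leq h$, and a map $A\to Q$ that is injective on $H^0_B(A)$.
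\end{lemma}
\begin{proof}
  Since $\Pic X$ is torsion free, the associated primes $\fq$ of $A$ are homogeneous, and there is a primary decomposition $0=\bigcap_\fq A(\fq)$ by graded submodules. If $\fq\not\supset B$, then $H^0_B(A)\subset A(\fq)$. So the map
  \[A\longrightarrow\bigoplus_{\fq\supset B}A/A(\fq)\]
  is injective on $H^0_B(A)$. It therefore suffices to fix $\fq\supset B$ and to embed $D=A/A(\fq)$ in an irrelevant module of projective dimension at most $h$.

  The prime $\fq$ contains a minimal prime of $B$, which after renumbering is $\langle x_1,\ldots,x_c\rangle$. As $\fq$ is the only associated prime of $D$, there is a $t$ such that $D$ is a module over
  \[\overline{S}=S/\langle x_1^t,\ldots,x_c^t\rangle.\]
  This ring is a finite free module over $T=\field[x_{c+1},\ldots,x_N]$. So $D$ is a finitely generated $T$-module, and its only associated prime over $T$ is $\fq\cap T$. This prime has height $\height\fq-c\leq h-c$. Lemma~\ref{lem:embed} gives a $T$-linear injection $\iota\colon D\to Q'$ with $\pdim_TQ'\leq h-c$.

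  Let $Q=\Hom_T(\overline{S},Q')$, with $S$ acting through $\overline{S}$. The map
  \[D\longrightarrow Q,\qquad m\longmapsto\big(s\mapsto\iota(sm)\big)\]
  is $S$-linear, and evaluation at $s=1$ shows that it is injective. The module $Q$ is irrelevant, because it is killed by $x_1^t,\ldots,x_c^t$ and $B\subset\langle x_1,\ldots,x_c\rangle$.

  Finally, $\overline{S}$ has a finite filtration by monomial ideals whose successive quotients are twists of $S/\langle x_1,\ldots,x_c\rangle\cong T$. This filtration splits over $T$. So $Q$ has a finite filtration by $S$-submodules whose successive quotients are twists of $Q'$, with $x_1,\ldots,x_c$ acting as zero. Each of these has projective dimension at most $(h-c)+c$ over $S$. Hence $\pdim_SQ\leq h$.
\end{proof}

We can now prove the two main theorems.

\begin{proof}[Proof of Theorem~\ref{thm:AB}]
  Let $P$ be a virtual resolution of $\cF$ of length at most $\ell$. Suppose that it has higher homology, and let $j\geq1$ be the largest index with $H_j(P)\neq0$. We construct a virtual resolution $P'$ of $\cF$, again of length at most $\ell$, with $H_i(P')=0$ for all $i\geq j$.

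  Let $A=\coker(P_{j+1}\to P_j)$. The submodule $H_j(P)\subset A$ is irrelevant, so it lies in $H^0_B(A)$. By Lemmas~\ref{lem:top} and~\ref{lem:irrelevant} there is a map $\varphi\colon A\to Q$ that is injective on $H_j(P)$, where $Q$ is irrelevant and $\pdim Q\leq\ell-j$.

  Let $E$ be the minimal free resolution of $Q$, shifted so that it occupies homological degrees $j,\ldots,\ell$. Lift $\varphi$ to maps $P_i\to E_i$ for $i\geq j$. Extended by zero in lower degrees, these form a map of complexes $\psi\colon P\to E$. Let $P'$ be the mapping cone of $\psi$, shifted so that
  \[P'_i=P_i\oplus E_{i+1}.\]
  Since $j\geq1$, the complex $P'$ lies in degrees $0,\ldots,\ell$. Since $Q$ is irrelevant, the sheafification of $E$ is exact. So $P'\to P$ is a quasi-isomorphism after sheafifying, and $P'$ is a virtual resolution of $\cF$. The long exact sequence of the cone gives $H_i(P')=0$ for $i>j$, and
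  \[H_j(P')=\ker\big(\varphi\colon H_j(P)\to Q\big)=0.\]

  After at most $\ell$ such steps we reach a virtual resolution with no higher homology. Its zeroth homology $M$ satisfies $\widetilde{M}\cong\cF$ and $\pdim M\leq\ell$.

  Conversely, a free resolution of any module with sheaf $\cF$ is a virtual resolution of $\cF$. Hence
  \[\vpdim\cF=\min\{\pdim M\mid\widetilde{M}\cong\cF\}=N-\vdepth\cF,\]
  where the second equality is the Auslander--Buchsbaum formula over $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
  Apply Theorem~\ref{thm:AB} to the virtual resolution given by Proposition~\ref{prop:virtual}.
\end{proof}

\section{Curves, Points, and Vector Bundles}

Let $X$ be projective from now on. We first apply Theorem~\ref{thm:depth} to ideal sheaves.

\begin{cor}
  \label{cor:ideal}
  Let $I\subset S$ be a nonzero homogeneous $B$-saturated ideal. Then $S/I$ has a virtual resolution $P$ of length at most $n$ with $P_0=S$. If $n=2$, then $I=J:B^\infty$ for a homogeneous ideal $J$ with $\pdim S/J\leq2$.
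\end{cor}
\begin{proof}
  The sheaf $\widetilde{I}$ is torsion free. By Theorem~\ref{thm:depth} with $\delta=1$, it is the sheaf of a module $M$ with $\pdim M\leq n-1$. Splicing the minimal free resolution of $M$ with the map $M\to\Gamma_*\widetilde{I}\subset S$ gives $P$.

  The kernel of this map is $H^0_B(M)$. If $n=2$, the associated primes of $M$ have height at most one, while $B$ has height at least two. So the kernel is zero, and we take $J$ to be the image.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  An associated closed point forces $\vpdim\cF\geq n$, and equality holds by Remark~\ref{rem:HHL}. If there is no such point, Theorem~\ref{thm:depth} applies with $\delta=1$. This proves (1). A sheaf of pure dimension one has no associated closed point and has codimension $n-1$, so (2) follows.

  For (3), let $I$ be the $B$-saturated ideal of the subscheme, and take $J$ from Corollary~\ref{cor:ideal}. A minimal prime of $J$ either contains $B$ or is the prime of a closed point of $X$, so $\height J\geq2$. Since $\pdim S/J\leq2$, the ring $S/J$ is Cohen--Macaulay of codimension two. The Hilbert--Burch theorem gives the matrix.
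\end{proof}

\begin{remark}
  Let $Y$ be a smooth projective variety of dimension $m\geq1$ such that $H^i(Y,\mathcal{L})=0$ for all line bundles $\mathcal{L}$ and all $0<i<m$. Theorem~\ref{thm:depth} with $\delta=m$ shows that $Y$ is virtually Cohen--Macaulay under \emph{every} embedding in a smooth projective toric variety. In characteristic zero, Kodaira vanishing gives the hypothesis for Fano varieties and K3 surfaces with Picard group $\bbZ$.
\end{remark}

\begin{remark}
  Yang \cite{Yang} asks for a way to bound virtual resolutions of $S/I$ in terms of an initial ideal. Theorem~\ref{thm:depth} provides one: if its hypotheses hold for the sheaf of $S/\operatorname{in}(I)$, then they hold for the sheaf of $S/I$, with the same $v$, $d$ and $\delta$. Indeed, the cohomology of each twist is upper semicontinuous in the Gr\"obner family, and a sheaf $\cF$ has no associated closed point exactly when $H^0(X,\cF(tv))=0$ for $t\ll0$. We do not know whether $\vpdim S/I\leq\vpdim S/\operatorname{in}(I)$ in general.
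\end{remark}

The bound $n-1$ cannot be improved on any $X$, even for vector bundles.

\begin{example}
  Let $n\geq2$ and let $\omega=S(-\sum_i\deg x_i)$, so that $\widetilde{\omega}=\omega_X$. The comparison of sheaf cohomology with local cohomology \cite{EMS} gives
  \[\varinjlim_t\Ext^n_S(B^t,\omega)_0\cong H^n(X,\omega_X)\neq0.\]
  Fix $t$ such that the sheafification map $\Ext^n_S(B^t,\omega)_0\to\Ext^n_X(\cO_X,\omega_X)$ is nonzero. Let $K\to B^t$ be a surjection from a finitely generated free module, and let $\cE$ be the vector bundle $\ker(\widetilde{K}\to\cO_X)$. We claim that $\vpdim\cE=n-1$.

  Suppose that $\cE$ has a virtual resolution of length at most $n-2$. Its zeroth term maps to $\Gamma_*\cE=\ker(K\to B^t)$. Splicing gives a free complex $P$ of length at most $n-1$, with a map $P\to B^t$ that is a quasi-isomorphism after sheafifying. The nonzero map above then factors through $H^n(\Hom_S(P,\omega))=0$, a contradiction.
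\end{example}

On the other hand, a well chosen module can have more depth than any strip detects. In that case it is Theorem~\ref{thm:AB} that gives the correct value.

\begin{example}
  \label{ex:abelian}
  Let $Y\subset\bbP^a$ be an abelian surface with hyperplane bundle $H$, and embed $Y$ diagonally in $X=\bbP^a\times\bbP^a$. Here $\Theta_v$ is the set of lattice points of $\bbR v-[0,a+1)^2$, so every translate of it contains a class $(p,q)$ with $p+q=0$. This class is trivial on $Y$, and $H^1(Y,\cO_Y)\neq0$. So Theorem~\ref{thm:depth} only gives $\vpdim\cO_Y\leq n-1$.

  Now consider
  \[M=\bigoplus_{p\geq1,\ q\geq0}H^0(Y,H^{p+q}),\]
  whose sheaf is $\cO_Y$. The total space $Z$ of $H^{-1}\oplus H^{-1}$ is proper over $\Spec S$, and the preimage of the origin is the zero section. The module $M$ is the space of sections of the pullback of $H$ to $Z$, so it is finitely generated. This pullback has no higher cohomology, since positive powers of $H$ have none. Computing local cohomology along the zero section gives
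  \[H^i_\fm(M)\cong\bigoplus_{p\leq0,\ q\leq-1}H^{i-2}(Y,H^{p+q}),\]
  which vanishes unless $i=4$. Thus $\depth M=4$ and $\pdim M=(2a+2)-4=\codim Y$. So $\vpdim\cO_Y=n-2$, and $Y$ is virtually Cohen--Macaulay in $\bbP^a\times\bbP^a$, although it is not so in any projective space.
\end{example}

\end{document}
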